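# The Propositional Logic of Modified and Learning-Based Realizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which laws of propositional logic are realized by programs of Gödel's system $\mathcal T$. For Kreisel's modified realizability, verified in intuitionistic arithmetic of finite types, we prove that they are exactly the theorems of Kreisel–Putnam logic. They are therefore decidable and finitely axiomatizable. If a realizer is only required to work correctly on closed programs, we prove that the set of realizable laws is undecidable. The second result holds both for modified realizability and for the interactive learning-based realizability of Aschieri and Berardi. It rests on a term of $\mathcal T$ which carries out an unbounded search without computing the length of the search.

## 1. Introduction

Throughout, $\mathsf{HA}$ is Heyting Arithmetic, $\mathsf{HA}^\omega$ is its extension to finite types, without extensionality, and $\mathsf{EM}_1$ is excluded middle for $\Sigma^0_1$ formulas with numerical parameters. *Kreisel–Putnam logic* $\mathsf{KP}$ [12] is intuitionistic propositional logic with the schema
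$$(\neg A\to B\vee C)\to(\neg A\to B)\vee(\neg A\to C).$$
A propositional formula is a *law* of a notion of realizability if the universal closure of each of its substitution instances is realizable.

An adequacy theorem says that all intuitionistic tautologies are laws. In this paper we study which other laws there are when realizers are typed, total programs.

*Realizability and the laws of logic.* Rose [18] discovered that Kleene's realizability [10] has laws which are not intuitionistically provable. The subsequent work is surveyed by Plisko [17]. Medvedev [14] replaced programs by functions between finite sets. The resulting logic $\mathsf{ML}$ was recently proved undecidable by Almeida and Knudstorp [1] and by Pawlowski [16]. In the positive direction, Läuchli [13] obtained completeness for an abstract realizability in which absurdity may be inhabited, and Mints [15] for provable realizability in fragments of the propositional language.

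*Kreisel's modified realizability.* In modified realizability [11], a negation carries no data. Consequently it validates the independence of premise schema
$$\mathsf{IP}:\quad(\neg A\to\exists x\,B)\to\exists x(\neg A\to B),\qquad x\text{ not free in }A,$$
and hence $\mathsf{KP}$. The formulas with a realizer provably in $\mathsf{HA}^\omega$ are exactly the theorems of $\mathsf{HA}^\omega+\mathsf{AC}+\mathsf{IP}$, where $\mathsf{AC}$ is choice in all finite types [19, §3.4]. We show that this theory has no further propositional law.

**Completeness Theorem.** *A propositional formula belongs to $\mathsf{KP}$ if and only if all its instances are provable in $\mathsf{HA}^\omega+\mathsf{AC}+\mathsf{IP}$. The same holds after adding $\mathsf{EM}_1$.*

The closest earlier result we know is due to de Jongh, Verbrugge and Visser [3]. It implies that first-order $\mathsf{HA}$, extended by the Kreisel–Putnam schema alone, has propositional logic $\mathsf{KP}$.

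*Learning-based realizability.* Aschieri and Berardi [2] extend Kreisel's semantics to $\mathsf{HA}+\mathsf{EM}_1$. Their realizers consult a finite state of knowledge, and ask to enlarge it when a prediction fails. Their definition does not mention provability: a realizer of an implication must send closed terms realizing the premise to closed terms realizing the conclusion. Removing the states leaves modified realizability over the closed terms of $\mathcal T$. For these two semantics the answer is quite different.

**Undecidability Theorem.** *The set of laws of interactive realizability is undecidable. So is the set of laws of modified realizability over the closed terms of $\mathcal T$.*

Like [1] and [16], we use periodic tilings to obtain countermodels on Medvedev's frames. Our logics are contained in $\mathsf{ML}$, but undecidability does not pass to sublogics. We have to write realizers in $\mathcal T$, where neither exhaustive search of a finite set of inputs nor unbounded minimization is available.

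*Searching without minimization.* Suppose a functional distinguishes a predicate $Q$ from the empty predicate. Then $Q$ has a witness. If $Q$ is a predicate on numbers, Howard's argument [8] shows that no term of $\mathcal T$ finds one in general. We show that a term of $\mathcal T$ does find one if $Q$ is a predicate on boolean-valued functions of any type. The device is to hide a search inside an argument of the functional. It goes back to Grilliot [6] and Ishihara [9], and is related to Escardó's searchable sets [4]. Our use of it needs extensionality and continuity. Both hold for closed terms and neither is an axiom of $\mathsf{HA}^\omega$, which is how the two theorems can coexist.

*Plan of the Paper.* In §2 we recall the term calculus and prove the Search Theorem. In §3 we define realizability and prove the Undecidability Theorem. In §4, which can be read independently, we prove the Completeness Theorem. In §5 we discuss what remains open.

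## 2. The Term Calculus

System $\mathcal T$ is the simply typed $\lambda$-calculus over $\mathtt N$ and $\mathtt{Bool}$, with products, conditionals and primitive recursion in all types. We first recall its extension from [2].

**Definition 2.1 (States and terms).** An *atom* is a triple $\langle P,\vec n,m\rangle$, where $P$ is a predicate of $\mathcal T$ and $P\vec nm=\mathtt{True}$. A *state* is a finite set of atoms, with at most one atom for each $P,\vec n$.

The calculus $\mathcal T_{\rm Class}$ adds to $\mathcal T$ a type $\mathtt S$ of states and constants $\emptyset,\Cup,X_P,\Phi_P,\mathrm{Add}_P$. A term is evaluated *at a state* $s$ by the following rules.

1. $X_P\vec n$ tells whether $s$ contains an atom $\langle P,\vec n,m\rangle$. The value of $\Phi_P\vec n$ is this $m$, or $0$ if there is none.
2. $\mathrm{Add}_P\vec nm$ is $\{\langle P,\vec n,m\rangle\}$ if this triple is an atom and $s$ has no atom for $P,\vec n$. Otherwise it is $\emptyset$.
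3. $u\Cup v$ merges two states. It is empty exactly when both are empty.

We write $\mathcal T_0$ for the fragment without $X_P,\Phi_P,\mathrm{Add}_P$. In $\mathcal T_0$, every closed term of type $\mathtt S$ has value $\emptyset$.

We use the normalization theorem of [2, §2]. Suppose constants with arguments and results of atomic type are each given one reduction rule for every tuple of argument values. Then the calculus is strongly normalizing, and closed terms of atomic type have unique values. In particular, evaluation makes sense at an infinite $s$, and every evaluation uses finitely many rules.

Every type has a closed term in $\mathcal T_0$, which we use as a *dummy*. For the rest of this section, fix a state $s$ and one of the two calculi. No operation extracts a number or a boolean from a term of type $\mathtt S$. The next definition takes advantage of this.

**Definition 2.2 (Indistinguishable terms).** We define $t\approx t'$, for closed terms of the same type, by induction on the type.

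1. At $\mathtt N$ and $\mathtt{Bool}$, it means that the values at $s$ are equal.
2. At $\mathtt S$, it always holds.
3. At products, it holds componentwise.
4. At arrow types, it means that $u\approx u'$ implies $tu\approx t'u'$.

**Lemma 2.3.**

1. *The relation $\approx$ is an equivalence relation, respected by all terms.*
2. *If $tu\approx t'u$ for all closed $u$, then $t\approx t'$. In particular, any two closed terms of a type $\sigma\to\mathtt S$ are related.*
3. *For each closed $F:(\mathtt N\to\mathtt N)\to\mathtt{Bool}$ there is $n$ such that $Ff=F(\mathrm{id})$ whenever the closed term $f$ agrees with the identity on $\{0,\dots,n\}$.*

*Proof.* By induction on a term, substituting related terms for its free variables gives related terms. Conditionals are treated by cases, and recursors by induction on the numeral. The constants $X_P,\Phi_P$ have only numerical arguments, and the other new constants have results of type $\mathtt S$. Hence $\approx$ is reflexive and respected by all terms. Symmetry and transitivity follow by induction on types.

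For (2), if $u\approx u'$ then $tu\approx t'u\approx t'u'$.

For (3), evaluate $Fc$, where $c$ is a new constant with rules $ck\mapsto k$. Take $n$ above all the $k$ used. The same reduction can be carried out with $f$ in place of $c$. ∎

Given $f:\mathtt N\to\mathtt N$, we define $f_\tau:\tau\to\tau$ for every type $\tau$. It is $f$ at $\mathtt N$, the identity at $\mathtt{Bool}$ and $\mathtt S$, and acts componentwise at products. At arrow types,
$$f_{\sigma\to\tau}\,u=f_\tau\circ u\circ f_\sigma .$$
Clearly $\mathrm{id}_\tau u\approx u$. Put $c^n=\lambda x.\min(x,n)$. The range of $c^n_\tau$ is finite up to $\approx$, and we can list it.

**Lemma 2.4.** *For each type $\tau$ there are closed terms $\mathrm{size}_\tau,\mathrm{enc}_\tau,\mathrm{dec}_\tau$ of $\mathcal T_0$ such that, for every numeral $n$ and closed $u:\tau$,*
$$\mathrm{enc}_\tau(n,u)<\mathrm{size}_\tau(n),\qquad \mathrm{dec}_\tau(n,\mathrm{enc}_\tau(n,u))\approx c^n_\tau u .$$

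*Proof.* At $\mathtt N$, $\mathtt{Bool}$ and $\mathtt S$, use the obvious codings with $n+1$, two and one code respectively. At products, use pairing.

At $\sigma\to\tau$, encode $u$ by the finite table
$$i\mapsto\mathrm{enc}_\tau(n,u(\mathrm{dec}_\sigma(n,i))),\qquad i<\mathrm{size}_\sigma(n).$$
Decode a table $T$ as $\lambda v.\mathrm{dec}_\tau(n,T(\mathrm{enc}_\sigma(n,v)))$. By the induction hypothesis, decoding the table of $u$ and applying the result to $v$ gives a term related to $c^n_\tau(u(c^n_\sigma v))$. ∎

**Theorem 2.5 (Search Theorem).** *Let $\sigma$ be any type and let $\kappa=\sigma\to\mathtt{Bool}$. There is a closed term $\mathrm{Search}$ of $\mathcal T_0$ with the following property. For all closed $Q:\kappa\to\mathtt{Bool}$ and $G:(\kappa\to\mathtt{Bool})\to\mathtt{Bool}$, if*
$$GQ=\mathtt{True}\quad\text{and}\quad G(\lambda b.\mathtt{False})=\mathtt{False},$$
*then $Q(\mathrm{Search}\,G\,Q)=\mathtt{True}$.*

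*Proof.* Put $Ff=G(Q\circ f_\kappa)$. Call $n$ *successful* if $Q(\mathrm{dec}_\kappa(n,i))=\mathtt{True}$ for some $i<\mathrm{size}_\kappa(n)$. A term decides this by bounded search.

If $n$ is not successful, then $Q\circ c^n_\kappa\approx\lambda b.\mathtt{False}$ by Lemma 2.4, so $Fc^n=\mathtt{False}$. On the other hand $F(\mathrm{id})=\mathtt{True}$, so $Fc^n=\mathtt{True}$ for large $n$ by Lemma 2.3(3). Hence there is a least successful number $n_0$. Let $b_0$ be the first $\mathrm{dec}_\kappa(n_0,i)$ satisfying $Q$.

If $0$ is successful, return $b_0$. Otherwise, for $y:\sigma$, define
$$f^y(x)=\begin{cases}n_0-1&\text{if }n_0\le x\text{ and }b_0y=\mathtt{False},\\ x&\text{otherwise.}\end{cases}$$
This is a term of $\mathcal T_0$ in $Q,y,x$. Indeed, a search up to $x$ decides whether $n_0\le x$, and in that case it finds $n_0$ and $b_0$.

If $b_0y=\mathtt{True}$ then $f^y\approx\mathrm{id}$. If $b_0y=\mathtt{False}$ then $f^y\approx c^{n_0-1}$. In both cases $Ff^y=b_0y$. Return $\lambda y.Ff^y$. This term is related to $b_0$, so it satisfies $Q$. ∎

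The term never obtains the number $n_0$ as a result. It obtains each value of $b_0$ separately, as an answer of $G$.

## 3. The Laws of Learning-Based Realizability

We first define the two semantics and show that their laws belong to Medvedev's logic. We then attach a formula to each set of tiles, and realize it when the tiles cannot cover the plane.

**Definition 3.1 (Realizability [2]).** Atomic formulas are boolean terms, $\bot$ is $\mathtt{False}$, and $\neg A$ is $A\to\bot$. The type $|A|$ is $\mathtt S$ for atomic $A$, and
$$|A\wedge B|=|A|\times|B|,\qquad |A\vee B|=\mathtt{Bool}\times|A|\times|B|,\qquad |A\to B|=|A|\to|B|,$$
$$|\forall xA|=\mathtt N\to|A|,\qquad |\exists xA|=\mathtt N\times|A|.$$
For closed $t$ and $A$, the relation $t\Vdash_sA$ is defined as follows, all values being taken at $s$.

1. For atomic $A$: if $t=\emptyset$, then $A=\mathtt{True}$.
2. For $A\wedge B$: the components of $t$ realize $A$ and $B$.
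3. For $A\vee B$: the component selected by the boolean realizes the corresponding disjunct.
4. For $A\to B$: $tu\Vdash_sB$ for every closed $u\Vdash_sA$.
5. For $\forall xA$: $tn\Vdash_sA[n/x]$ for every numeral $n$.
6. For $\exists xA$: $\pi_1t\Vdash_sA[n/x]$, where $n$ is the value of $\pi_0t$.

A sentence is *interactively realizable* if one term of $\mathcal T_{\rm Class}$ realizes it at every state. Restricting all terms to $\mathcal T_0$ gives *modified realizability over closed terms*.

We write $\mathsf L_{\rm int}$ and $\mathsf L_{\rm mr}$ for the two sets of laws. For $\mathsf L_{\rm int}$, our results hold whether or not the substituted formulas may contain $X_P$ and $\Phi_P$.

A term whose type is that of an iterated disjunction selects one disjunct, its *tag*. We call the corresponding component its *content*.

**Example 3.2.** The Kreisel–Putnam schema is a law of both semantics. Suppose $h$ realizes $\neg A\to B\vee C$. By Lemma 2.3, the tag of $hu$ does not depend on $u$. So we compute the tag on a dummy, and take as content the function sending $u$ to the content of $hu$.

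A *Medvedev model* is a Kripke model whose worlds are the nonempty subsets of a finite set $X$, with smaller sets as later worlds. The logic $\mathsf{ML}$ consists of the formulas true in all such models.

**Proposition 3.3.** $\mathsf L_{\rm int}\subseteq\mathsf{ML}$ *and* $\mathsf L_{\rm mr}\subseteq\mathsf{ML}$.

*Proof.* Let $\varphi$ fail at the root of a Medvedev model on a finite set $X$ of numbers.

*Finite answers.* Following Medvedev, we give each formula a finite nonempty set of *answers*, each correct at certain points of $X$.

- The answers to a variable $p$ are the empty set and the worlds forcing $p$. Each is correct at its own elements.
- The formula $\bot$ has one answer, correct nowhere.
- For $\wedge$ and $\vee$, take products and disjoint unions.
- For $\to$, take all functions. A function is correct at $x$ if it preserves correctness at $x$.

By induction, a world $Y$ forces $\psi$ if and only if some answer to $\psi$ is correct throughout $Y$. For the implication case, given an answer to the premise, apply the induction hypothesis to the set of points of $Y$ where it is correct. Thus each answer to $\varphi$ is incorrect somewhere.

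*The instance.* For $Y\subseteq X$, choose a primitive recursive $R_Y$ such that $\exists u\forall v\,R_Y(y,u,v)$ says: machine $y$, with oracle $0'$ and input $y$, halts with output in $Y$. Let $\theta_Y(y)$ be the double negation of this formula. Let $\psi^*$ be obtained from $\psi$ by replacing each variable $p$ with the disjunction of the $\theta_Y(y)$, where $Y$ ranges over the answers to $p$.

Suppose we are given $x\in X$, a numeral $y$, a state $s$, and closed terms $\rho_Y$ such that
$$\rho_Y\Vdash_s\theta_Y(y)\ \text{ if }x\in Y,\qquad \rho_Y\Vdash_s\neg\theta_Y(y)\ \text{ if }x\notin Y.\tag{1}$$
Using only $\mathcal T_0$ and the $\rho_Y$, we define a term $\mathrm{make}_\psi(k):|\psi^*|$ for each answer $k$, a term $\mathrm{read}_\psi$ from $|\psi^*|$ to codes of answers, and a term $\mathrm{test}_\psi:|\psi^*|\to\mathtt S$. They will satisfy:

- (a) if $k$ is correct at $x$, then $\mathrm{make}_\psi(k)\Vdash_s\psi^*$;
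- (b) if $u\Vdash_s\psi^*$ and $\mathrm{read}_\psi u$ is incorrect at $x$, then $\mathrm{test}_\psi u\ne\emptyset$.

For a variable, $\mathrm{read}$ returns the tag. The term $\mathrm{make}(Y)$ has tag $Y$, with content $\rho_Y$ if $x\in Y$ and a dummy otherwise. If $u$ has a tag $Y$ with $x\notin Y$, then $\mathrm{test}\,u$ applies $\rho_Y$ to its content. Otherwise it is $\emptyset$.

For $\bot$, $\mathrm{make}$ is $\emptyset$ and $\mathrm{test}$ is the identity. Disjunctions are treated by cases. Conjunctions are treated componentwise, merging the two tests with $\Cup$.

For implication, let $v\oplus e$ be $v\Cup e$ at type $\mathtt S$, and $v$ at $\mathtt N$ and $\mathtt{Bool}$. Extend $\oplus$ componentwise and pointwise to all types. Then $v\oplus e\approx v$. By induction on $A$, the term $v\oplus e$ realizes $A$ whenever $v$ does or $e\neq\emptyset$. Put
$$\begin{aligned}
\mathrm{make}_{\psi\to\chi}(f)&=\lambda u.\ \mathrm{make}_\chi(f(\mathrm{read}_\psi u))\oplus\mathrm{test}_\psi u,\\
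\mathrm{read}_{\psi\to\chi}\,u&=\big(k\mapsto\mathrm{read}_\chi(u(\mathrm{make}_\psi k))\big).
\end{aligned}$$
Let $\mathrm{test}_{\psi\to\chi}\,u$ merge the finitely many terms $\mathrm{test}_\chi(u(\mathrm{make}_\psi k))$.

For (a), either $\mathrm{read}_\psi u$ is correct at $x$, and so is its image under $f$, or $\mathrm{test}_\psi u\ne\emptyset$. For (b), some correct $k$ is sent to an incorrect answer, and the test for this $k$ is nonempty.

By Lemma 2.3, $\mathrm{make}$ and $\mathrm{read}$ do not depend, up to $\approx$, on $x$ or on the $\rho_Y$.

*Diagonalization.* Suppose $t$ realizes $\forall y\,\varphi^*$. Let $s_\infty$ consist of all atoms $\langle P,\vec n,m\rangle$ with $m$ least. For each $y$, evaluate $\mathrm{read}_\varphi(ty)$ at $s_\infty$, using dummies for the $\rho_Y$, and take the least point where this answer is incorrect. This defines a total function recursive in $0'$. Let $y$ be an index for it, and let $x$ be its value at $y$. Then $\theta_Y(y)$ is true exactly when $x\in Y$.

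For modified realizability, dummies satisfy (1). By (b), $\mathrm{test}_\varphi(ty)\ne\emptyset$, which is impossible in $\mathcal T_0$.

For interactive realizability, when $x\in Y$ choose a true witness $u_0$ and put $\rho_Y=\lambda k.\,k\langle u_0,\lambda v.\emptyset\rangle$. When $x\notin Y$, write $\Phi$ for $\Phi_{\neg R_Y}\,y$ and put
$$a_Y=\lambda u.\ \text{if }R_Y(y,u,\Phi u)\text{ then }e\text{ else }\emptyset,$$
$$\rho_Y=\lambda m.\ m\big(\lambda p.\ \pi_1p\,(\Phi(\pi_0p))\Cup a_Y(\pi_0p)\big).$$
These terms satisfy (1) at any state where the closed term $e:\mathtt S$ is nonempty. Indeed, if $p$ realizes $\exists u\forall vR_Y$, then one of the two merged states is nonempty.

Regard the $a_Y$ for a moment as constants with rules $a_Yu\mapsto\emptyset$. At $s_\infty$ no rule produces a nonempty state from empty ones, so $\mathrm{test}_\varphi(ty)$ evaluates to $\emptyset$. This evaluation and that of $\mathrm{read}_\varphi(ty)$ use finitely many rules.

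Choose a finite $s\subseteq s_\infty$ at which all the rules used for $X_P,\Phi_P,\mathrm{Add}_P$ remain correct. Require also that $s$ contain a counterexample to $\forall vR_Y(y,u,v)$ for each rule $a_Yu\mapsto\emptyset$ used. Finally, let $e=\mathrm{Add}_P\,n\,0$, where $P$ is constantly true and $n$ does not occur in $s$.

Then $e\ne\emptyset$ at $s$, and both evaluations give the same results at $s$, with the actual terms $a_Y$. This contradicts (b). ∎

A *tile set* is a finite nonempty set $D$, with relations specifying which tiles may stand to the right of, and above, each tile. It tiles *periodically* if it tiles $\mathbb Z_m\times\mathbb Z_m$ for some $m\geq2$. We use the following theorem of Gurevich and Koryakov [7]: no decidable set contains all tile sets that tile periodically and none of those that fail to tile the plane.

**Definition 3.4 (The formula of a tile set).** There are four *sorts*: $1,2$ for columns and $3,4$ for rows. Write $i'$ for the other member of the pair containing $i$. Sort $i$ owns two *places*, $i^+$ and $i^-$.

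We use variables $p_l,g_l$ for each place $l$, variables $r_i,\mathit{yes}_i,\mathit{no}_i$ for each sort $i$, and variables $q^{ij}_d$ for $i\in\{1,2\}$, $j\in\{3,4\}$, $d\in D$. Put
$$E=\bigvee_l\neg p_l,\qquad C_i=(r_i\to\neg p_{i^+}\vee\neg p_{i^-}),\qquad G_i=g_{i^+}\vee g_{i^-}.$$
Let $H$ be the conjunction of the following formulas. In (H3) and (H4), $i$ is a column sort and $j$ a row sort. Elsewhere $i$ is any sort.

- (H1) $p_l\to\neg p_k$, for $l\ne k$.
- (H2) $C_i\wedge C_{i'}\to\mathit{yes}_i\vee\mathit{no}_i\vee E$.
- (H3) $C_i\wedge C_j\to\bigvee_dq^{ij}_d\vee E$.
- (H4) $\mathit{yes}_i\wedge q^{ij}_d\wedge q^{i'j}_{d'}\to E$, if $d'$ may not stand to the right of $d$; and $\mathit{yes}_j\wedge q^{ij}_d\wedge q^{ij'}_{d'}\to E$, if $d'$ may not stand above $d$.
- (H5) $(C_i\to E)\to G_i\vee E$.
- (H6) $C_i\wedge(C_{i'}\to\mathit{no}_i\vee E)\to G_{i'}\vee E$.

Define
$$\Psi_D\;=\;H\to E\vee\bigvee_l(p_l\to g_l).$$

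One should think of a realizer of $C_i$ as naming a column or a row. Then (H2) decides succession, (H3) assigns tiles, (H4) forbids mismatches, and (H5) and (H6) supply first elements and successors.

**Lemma 3.5.** *If $D$ tiles periodically, then $\Psi_D\notin\mathsf{ML}$.*

*Proof.* Fix a tiling of $\mathbb Z_m^2$. Let $X$ be the set of pairs $(l,a)$, with $l$ a place and $a\in\mathbb Z_m$. For $Y\subseteq X$ put $Y_l=\{a:(l,a)\in Y\}$. Let $Y$ force:

- $p_l$, if all its points have place $l$;
- $g_l$, if $Y_l\ne\mathbb Z_m$;
- $r_i$, if $Y\subseteq\{(i^+,a),(i^-,b)\}$ for some $a\ne b$;
- $\mathit{yes}_i$, if $b=a+1$ for all $a\in Y_{i^+}$ and $b\in Y_{(i')^+}$;
- $\mathit{no}_i$, if $b\ne a+1$ for all such $a,b$;
- $q^{ij}_d$, if the tile at $(a,b)$ is $d$ for all $a\in Y_{i^+}$ and $b\in Y_{j^+}$.

All these conditions pass to subsets, and (H1) holds. Call $Y$ *wide* if every $Y_l$ is nonempty. The wide worlds are exactly those not forcing $E$, so the other hypotheses need only be checked there.

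A wide world forces $C_i$ exactly when $Y_{i^+}=Y_{i^-}$ is a singleton. This gives (H2) and (H3). Correctness of the tiling gives (H4).

For (H6), let a wide $Y$ force $C_i$ but not $G_{i'}$, with $Y_{i^+}=\{a\}$. Both sections of sort $i'$ are full. Shrinking them to $\{a+1\}$ gives a wide world forcing $C_{i'}$ but not $\mathit{no}_i$. So $Y$ does not force the second premise. For (H5), shrink both sections of sort $i$ to $\{0\}$ in the same way.

Finally, $X$ is wide, and $\{l\}\times\mathbb Z_m$ forces $p_l$ but not $g_l$. Hence $X$ forces $H$ and does not force the conclusion. ∎

We now construct the realizer. It tries to build a large tiled square, fails, and traces the failure back to a column or row. The Search Theorem lets it carry this information out of a function that it has passed to (H5) or (H6).

**Theorem 3.6.** *If $D$ does not tile the plane, then $\Psi_D\in\mathsf L_{\rm int}\cap\mathsf L_{\rm mr}$. Every instance has a realizer in $\mathcal T_0$.*

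*Proof.* By compactness, there is $n\ge2$ such that $D$ does not tile the $n\times n$ square. Fix an instance of $\Psi_D$, keeping the same letters for the substituted formulas. The terms constructed below depend only on their types.

Fix a state, numerical values for the free variables, and a realizer $h$ of $H$. To *apply a hypothesis* means to apply the corresponding component of $h$.

*Working at one place.* Fix also a place $l$ and a realizer $\alpha$ of $p_l$. For $k\ne l$, applying (H1) to $\alpha$ gives a realizer $\varepsilon_k$ of $\neg p_k$. Let $\varepsilon_l$ be a dummy. For a closed term $a:|C_i|$, used in sort $i$, put
$$\hat a=\begin{cases}a&\text{if sort }i\text{ owns }l,\\ \lambda x.\langle\pi_0(ax),\varepsilon_{i^+},\varepsilon_{i^-}\rangle&\text{otherwise.}\end{cases}$$
Then $\hat a\approx a$, and
$$\hat a\text{ realizes }C_i\text{ whenever }a\text{ does, or sort }i\text{ does not own }l.\tag{2}$$

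We consider sequences $\vec a=a_1,\dots,a_m$ of closed terms, with $m\le2n$. The columns $a_1,\dots,a_n$ have sorts $1,2,1,\dots$, and the rows $a_{n+1},\dots,a_{2n}$ have sorts $3,4,3,\dots$. A term of sort $i$ has type $|C_i|$, but need not be a realizer. The sequence is a *chain* if (H2), applied to $\hat a_r,\hat a_{r+1}$, gives the tag $\mathit{yes}$ for every $1\le r<m$ other than $n$.

A *verdict* consists of a place $k$, a *blame* $\beta\in\{\mathrm{goal},0,1,\dots,2n\}$, and a content. The content has type $|g_k|$ if $\beta=\mathrm{goal}$, and $|\neg p_k|$ otherwise. We code verdicts in one product type, filling unused components with dummies.

A verdict is *sound for* $a_1,\dots,a_m$ if $\beta\in\{\mathrm{goal},0,\dots,m\}$ and, in case $k=l$, the following hold.

- If $\beta=\mathrm{goal}$, the content realizes $g_l$.
- If $\beta=0$, the content realizes $\neg p_l$.
- If $\beta\ge1$ and $a_\beta$ is a realizer, the content realizes $\neg p_l$.

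*Claim.* For each $m\le 2n$ there is a term $B_m(\vec a)$ of $\mathcal T_0$, in the variables $h,\alpha,\vec a$, which gives a sound verdict for every chain of length $m$.

We prove the Claim by downward induction on $m$.

*The case $m=2n$.* Apply (H3) to every pair consisting of a hatted column and a hatted row. If some result selects a disjunct of $E$, keep the first such result.

Otherwise the tags form an $n\times n$ array of tiles, which has a mismatch. Take the first mismatch. Apply (H4) to the contents for its two tiles, together with the $\mathit{yes}$ content supplied by the chain condition.

In either case we obtain a tag $\neg p_k$ and a content, computed from two or three terms $\hat a_r$ of *distinct sorts*. The content is a realizer if all these $\hat a_r$ are. Return it with place $k$. Blame the index of the one whose sort owns $k$, or $0$ if there is none. By (2), the verdict is sound.

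*The case $m<2n$ with $m\ne0,n$.* Let $i$ be the sort of $a_m$. For $b:|C_{i'}|$, let $S(b)$ be the result of applying (H2) to $\hat a_m,\hat b$. Let $Qb$ be true exactly when $S(b)$ has tag $\mathit{yes}_i$ and the blame of $B_{m+1}(\vec a,b)$ is not $m+1$.

Define $A(b):|\mathit{no}_i\vee E|$ as follows.

- If the tag of $S(b)$ is not $\mathit{yes}_i$, copy its tag and content.
- Otherwise let $k$ be the place of $B_{m+1}(\vec a,b)$, and use the tag $\neg p_k$. Use the content of that verdict if $k=l$ and its blame is $m+1$. In all other cases use $\varepsilon_k$.

By (2) and the induction hypothesis, $A(b)$ is a realizer whenever $\hat a_m$ and $b$ are realizers and $Qb$ is false.

Fix two distinct places $k_0,k_1$, independently of $l$. For $e\in\{0,1\}$ and any predicate $Q'$, put
$$z_e[Q']=\lambda b.\ \text{if }Q'b\text{ then }(\text{tag }\neg p_{k_e},\ \text{content }\varepsilon_{k_e})\text{ else }A(b).$$
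Let $o_e[Q']$ be the result of applying (H6) to $\hat a_m$ and $z_e[Q']$. Its tag is some $g_k$ or $\neg p_k$, and we call $k$ its place. If $\hat a_m$ is a realizer and $l\ne k_e$, then $z_e[Q]$ is a realizer, and hence so is $o_e[Q]$.

Suppose first that for some $e$ the place $k$ of $o_e[Q]$ differs from $k_e$. Take the least such $e$, and return the content of $o_e[Q]$ with place $k$. The blame is goal if the tag is $g_k$, and $m$ otherwise.

To check soundness, assume $k=l$, so that $l\ne k_e$. If the tag is $g_l$, then $l$ belongs to sort $i'$, and $\hat a_m$ is a realizer by (2). If the tag is $\neg p_l$, we may assume that $a_m$ is a realizer, and again so is $\hat a_m$. In both cases the content is a realizer.

Suppose instead that $o_0[Q]$ has place $k_0$ and $o_1[Q]$ has place $k_1$. Let $GQ'$ test whether $o_0[Q']$ and $o_1[Q']$ have different places. Then $GQ$ is true. Also $G(\lambda b.\mathtt{False})$ is false, since the two functions $z_e$ then agree.

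Up to $\approx$, a term of type $|C_{i'}|$ is just a term of type $|r_{i'}|\to\mathtt{Bool}$, because its other components are realizers of negations or dummies of those types. So Theorem 2.5 computes a closed $b$ with $Qb$ true. Return $B_{m+1}(\vec a,b)$. The sequence $\vec a,b$ is a chain and the blame is not $m+1$, so this verdict is sound for $\vec a$.

*The cases $m=0$ and $m=n$.* Argue in the same way with (H5) in place of (H6). Omit $a_m$ and $S(b)$, proceeding as if the tag of $S(b)$ were always $\mathit{yes}$. Use blame $0$ in place of $m$. This proves the Claim.

*Removing the choice of place.* Write $B^l(\alpha)$ for $B_0$. The construction uses $l$ and $\alpha$ only in forming $\hat a\approx a$, and in choosing terms of types $|\neg p_k|$. By Lemma 2.3, the place $k$ and the blame of $B^l(\alpha)$ are therefore the same for all $l$ and all closed $\alpha$.

Given $h$, compute them using any $l$ and a dummy $\alpha$. The blame is goal or $0$.

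- If it is goal, select the disjunct $p_k\to g_k$, with the function sending $\alpha$ to the content of $B^k(\alpha)$.
- If it is $0$, select $\neg p_k$, with the function sending $\alpha$ to that content applied to $\alpha$.

By the Claim with $l=k$, this realizes the conclusion of $\Psi_D$. The term does not depend on the state or on the numerical parameters, so it yields a realizer of the universal closure. ∎

**Theorem 3.7 (Undecidability Theorem).** *Every set $L$ of formulas with $\mathsf L_{\rm int}\cap\mathsf L_{\rm mr}\subseteq L\subseteq\mathsf{ML}$ is undecidable. In particular, $\mathsf L_{\rm int}$ and $\mathsf L_{\rm mr}$ are undecidable.*

*Proof.* The formula $\Psi_D$ is computable from $D$. By Lemma 3.5 and Theorem 3.6, the set $\{D:\Psi_D\notin L\}$ contains all tile sets that tile periodically, and none that fail to tile the plane. By [7] it is undecidable. Proposition 3.3 gives the last assertion. ∎

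**Remark 3.8.** Reading $\approx$ as equality, the proof for $\mathsf L_{\rm mr}$ works in any extensional model of $\mathcal T$ with standard numbers and continuous type-two functionals. Realizers of sentences may come from any class closed under $\mathcal T$-definitions whose numerical functions are recursive. Thus undecidability also holds over the hereditarily effective operations, and over the Kleene–Kreisel continuous functionals with recursive realizers.

## 4. The Laws of Provable Modified Realizability

In this section $\mathsf{HA}^\omega$ is the neutral system of [19], with combinators and recursors. We write $1$ for the type $\mathtt N\to\mathtt N$, and $\mathsf M$ for $\mathsf{HA}^\omega+\mathsf{AC}+\mathsf{IP}+\mathsf{EM}_1$.

We use the soundness theorem for modified realizability in its usual form, with tuples of terms [19, §3.4]. If $\mathsf{HA}^\omega+\mathsf{AC}+\mathsf{IP}\vdash A$, then $\mathsf{HA}^\omega$ proves that some terms, with free variables among those of $A$, realize $A$. For $\mathsf M$, add constants for the true numerical functions $X_P,\Phi_P$, with their universal defining axioms. These constants realize $\mathsf{EM}_1$.

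One substitution will work for all formulas. For each propositional variable $p$, take a free variable $Z_p:1\to1\to\mathtt N$ and put
$$p^\circ=\exists f^1\,\forall m^1\,(Z_pfm=0).$$
A realizer of $p^\circ$ is an $f$ such that $\forall m\,(Z_pfm=0)$.

**Theorem 4.1 (Completeness Theorem).** *For a propositional formula $\varphi$, the following are equivalent:*

1. $\varphi\in\mathsf{KP}$;
2. $\mathsf{HA}^\omega+\mathsf{AC}+\mathsf{IP}$ *proves every instance of $\varphi$;*
3. $\mathsf M\vdash\varphi^\circ$.

*Proof.* Disjunction is definable by a numerical existential quantifier, so $\mathsf{IP}$ gives (1)⇒(2). The implication (2)⇒(3) is immediate. Assume (3), and suppose that $\varphi\notin\mathsf{KP}$.

*A finite countermodel.* By Gabbay [5], $\mathsf{KP}$ is complete for its finite Kripke frames. Choose a model on such a frame whose root does not force $\varphi$. Let $M(w)$ be the set of maximal worlds above $w$. For a set $Y$ of maximal worlds, put
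$$U(w,Y)=\{w'\ge w:M(w')\subseteq Y\}.$$
This set is empty or has a least element. Indeed, above $w$ it is the truth set of $\neg a$, if $a$ is made true just at the maximal worlds outside $Y$. If it had several minimal elements, it would be the union of two proper upward closed subsets. This would refute the Kreisel–Putnam schema at $w$.

*Clauses.* Introduce a variable for each compound subformula of $\varphi$ and for $\bot$. The equivalences defining these variables amount to a finite conjunction $\Gamma$ of clauses of the forms
$$\text{(a) }p_1\wedge\dots\wedge p_n\to q,\qquad\text{(b) }p\to q_0\vee q_1,\qquad\text{(c) }(p\to q)\to r,\qquad\text{(d) }\neg p.$$
Let $g$ be the variable for $\varphi$. Intuitionistic logic proves $\varphi\to(\Gamma\to g)$, so $\mathsf M$ proves $(\Gamma\to g)^\circ$. Let $t$ be a provable realizer of this formula.

Interpret each new variable in the Kripke model as its subformula. The root then forces $\Gamma$ and does not force $g$.

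*A structure of terms.* Extend the constants of the system by:

- $h:1\to\dots\to1\to1$, with $n$ arguments of type $1$, for each clause (a);
- $\delta:1\to\mathtt N$ and $j_0,j_1:1\to1$, for each clause (b);
- $K:(1\to1)\to1$, for each clause (c);
- the $Z_p$, and a constant $\star:1$;
- a constant $n_{w,p}:1$ whenever $w$ forces $p$.

The first three groups are the intended realizers of the clauses. A clause (d) needs no realizing term.

*Values* are numerals, and constants applied to fewer values than their reduction rule requires. New constants reduce only when fully applied, to a numeral. Application $v\cdot v'$ is evaluation by value. For any choice of those numerals, Tait's computability argument shows that evaluation terminates. The values then form a classical model of $\mathsf{HA}^\omega$, with standard numbers and syntactic equality.

For now, let $X_P,\Phi_P$ have their true values, and let all other new constants except the $\delta$ return $0$.

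A term *has home* $w$ if it does not contain $\star$, and the root together with the indices $w'$ of its constants $n_{w',p}$ forms a chain with greatest element $w$. Evaluation introduces no new $n_{w',p}$ and no $\star$.

We define the numerals $\delta\cdot v$ together with sets $[v]_p$ of maximal worlds, for values $v$ of type $1$. If $v$ has no home, put $[v]_p=\emptyset$ and $\delta\cdot v=0$. In each of the following lines, $w$ is the home of the displayed value, and the variables are those of the corresponding clause:
$$\begin{aligned}
[n_{w,p}]_p&=M(w),\\
[h\,v_1\dots v_n]_q&=M(w)\cap[v_1]_{p_1}\cap\dots\cap[v_n]_{p_n},\\
[j_ev]_{q_e}&=[v]_p\quad\text{if }\delta\cdot v=e,\\
[Kz]_r&=\{x\in M(w): x\in[z\cdot n_{w',p}]_q\text{ whenever }w\le w'\le x\text{ and }w'\text{ forces }p\}.
\end{aligned}$$
In all other cases $[v]_p=\emptyset$. For a clause (b) and $v$ with home $w$, put $\delta\cdot v=0$ if all worlds of $U(w,[v]_p)$ force $q_0$. Otherwise put $\delta\cdot v=1$.

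This is a recursion simultaneous with evaluation, and it terminates. Call all numerals *computable*. Call a value of arrow type computable if its applications to computable values terminate with computable results. At type $1$, require also that the computation of every $[v]_p$ terminate.

The old constants are computable by the usual argument, since the additional condition is trivial for values headed by them. The same holds for $Z_p$, $\star$ and $n_{w,p}$. The clauses for $h$, $\delta$ and $j_e$ only ask for sets $[v]_p$ of their arguments. The clause for $K$ makes finitely many applications of its argument to computable constants. Hence all constants, and therefore all values, are computable.

*Claim.* If $v$ has home $w$, then every world of $U(w,[v]_p)$ forces $p$.

We argue by induction on the computation of $[v]_p$. If this set is empty, so is $U(w,[v]_p)$. For $n_{w,p}$, use persistence. For $h$, use the induction hypothesis and clause (a). For $j_0$, use the definition of $\delta$.

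For $j_1v$ with $\delta\cdot v=1$, the set $U(w,[v]_p)$ is nonempty. Its least element forces $p$ by the induction hypothesis, and does not force $q_0$. So it forces $q_1$, as do all later worlds.

For $Kz$, let $w'\in U(w,[Kz]_r)$ force $p$. Then $M(w')\subseteq[z\cdot n_{w',p}]_q$, and the home of $z\cdot n_{w',p}$ is at most $w'$. By the induction hypothesis, $w'$ forces $q$. Since $U(w,[Kz]_r)$ is upward closed, all its worlds force $p\to q$, and hence $r$. This proves the Claim.

*Choosing a world.* Apply $t$ to the intended realizers of the clauses, and let $v_0$ be the resulting value. Its home is the root, which does not force $g$. By the Claim, there is a maximal world $x\notin[v_0]_g$.

Call a term *tame* if it has a home at most $x$. If $x$ does not force $p$, put $V(p)=\emptyset$. Otherwise let $V(p)$ consist of the values $v$ of type $1$ that are not tame or satisfy $x\in[v]_p$. By the Claim,
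$$\text{for tame }v,\qquad v\in V(p)\iff x\in[v]_p.\tag{3}$$

Keeping these sets fixed, we change two groups of reduction rules.

- For $v$ not tame, $\delta\cdot v$ is now $0$ if $x$ forces $q_0$, and $1$ otherwise.
- $Z_pv\star$ is now $0$ if $v\in V(p)$, and $1$ otherwise.

We obtain another model of $\mathsf{HA}^\omega$, in which the realizers of $p^\circ$ are exactly the elements of $V(p)$. Tame terms evaluate as before. We check that the intended realizers of the clauses are realizers in this model.

(a) Suppose $v_i\in V(p_i)$ for all $i$. Then $x$ forces $q$. If $hv_1\dots v_n$ is not tame, it belongs to $V(q)$. If it is tame, so are the $v_i$, and (3) gives the same conclusion.

(b) Suppose $v\in V(p)$, and let $e=\delta\cdot v$. If $v$ is tame, then $x\in[v]_p=[j_ev]_{q_e}$. Otherwise $j_ev$ is not tame, and $x$ forces $q_e$. In both cases $j_ev\in V(q_e)$.

(c) Suppose $z$ maps $V(p)$ into $V(q)$. If $x$ forces $p$, then $\star\in V(p)$, so $V(q)\ne\emptyset$ and $x$ forces $q$. Being maximal, $x$ forces $p\to q$, and hence $r$. This settles the case where $z$ is not tame.

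If $z$ is tame with home $w$, let $w\le w'\le x$ force $p$. Then $n_{w',p}\in V(p)$, and the term $z\,n_{w',p}$ is tame. By (3), $x\in[z\cdot n_{w',p}]_q$. Thus $x\in[Kz]_r$, and $Kz\in V(r)$.

(d) The world $x$ does not force $p$, so $V(p)=\emptyset$.

Since $t$ is a provable realizer, its application to these constants must lie in $V(g)$. But this application is tame, so its value is still $v_0$, and $v_0\notin V(g)$ by (3). This is a contradiction. ∎

**Corollary 4.2.** *There is a propositional law of both semantics of §3, realized in every instance by a term of $\mathcal T_0$, which has an instance unprovable in $\mathsf M$.*

*Proof.* By Example 3.2, $\mathsf{KP}\subseteq\mathsf L_{\rm int}\cap\mathsf L_{\rm mr}$. The first set is decidable [5] and the second is not, so the inclusion is strict. Apply Theorem 4.1. ∎

## 5. Conclusion and further works

Realizability by the programs of $\mathcal T$ gives a decidable or an undecidable logic, according to how their correctness is judged. Verification in $\mathsf{HA}^\omega$ adds just one schema to intuitionistic propositional logic. Correctness on closed terms adds an undecidable set of laws. These laws do not come from learning, since the realizer of Theorem 3.6 never consults an oracle.

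Our results leave several questions open. We have not determined whether $\mathsf L_{\rm int}$ and $\mathsf L_{\rm mr}$ are recursively enumerable, or whether they coincide. Theorem 3.6 uses a fixed square that cannot be tiled, and says nothing about aperiodic tile sets.

Neither theorem covers the full set-theoretic type structure. That structure lacks the continuity used in §2, and it satisfies the extensionality violated by the models of §4.

Finally, the substitution in Theorem 4.1 has free variables of higher type. We do not know whether the theorem remains true when only first-order arithmetical instances are allowed.
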